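\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\title[From the elliptic genus to projective space]{From the elliptic genus to projective space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J26, 57R20, 53D20}
\keywords{Chern classes, circle actions, elliptic genera, Hilbert polynomials, index.}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Bringmann, Caviedes Castro, Sabatini and Schwagenscheidt. It states that a compact Hamiltonian $S^1$-manifold of dimension $2n$, with isolated fixed points and index $n+1$, is complex cobordant to $\C P^n$ exactly when its elliptic genus of level $n+1$ vanishes, and that it is then homotopy equivalent to $\C P^n$. Instead of classifying the weights of the action, we find the Betti numbers and the Chern classes by counting zeros of polynomials. The cobordism statement turns out to need no assumption on the index.
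\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Motivation}
Our aim is to explain, as directly as possible, why the vanishing of one modular form characterizes complex projective space.

Let $\M$ be a compact almost complex manifold of dimension $2n\geq 2$. Its \emph{index} is the largest integer dividing the first Chern class $c_1$ modulo torsion. For each $N\geq 2$, Hirzebruch \cite{Hi} attached to $\M$ a modular form $\varphi_N(\M)$, the \emph{elliptic genus of level $N$}. The space $\C P^n$ has index $n+1$ and satisfies $\varphi_{n+1}(\C P^n)=0$. Bringmann, Caviedes Castro, Sabatini and Schwagenscheidt \cite[Theorem 1.2]{BCSS} proved a converse for Hamiltonian circle actions. This is the main geometric theorem of their paper, and the one we treat here.

Their proof passes through the weights of the action. They first count the fixed points, using equivariant line bundles, localization and a result of Sabatini \cite{S}. They then verify the hypotheses of Hattori's theorem on quasi-ample line bundles \cite[Theorem 5.7]{Ha85}, which shows that the weights are those of a linear action on $\C P^n$. Finally, they recover the cohomology ring and the homotopy type from results of Tolman \cite{T} and Charton \cite{C}.

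There has been related progress since. For Hamiltonian actions with $n+1$ fixed points and index $n+1$, H.~Li \cite{Li} determined the cohomology ring without using the weights, and the Chern classes as well when $n\leq 5$. Holmes \cite{Ho} showed by Gromov--Witten theory that no hypothesis on the genus is needed if the circle action is replaced by a Hamiltonian GKM torus action.

\subsection{From the elliptic genus to projective space}
We prove the following. When the index is assumed to be $n+1$ in both parts, it is \cite[Theorem 1.2]{BCSS}.

\begin{thm}\label{main}
Suppose that the compact, connected symplectic manifold $(\M,\omega)$ of dimension $2n$ carries a Hamiltonian circle action whose fixed points are isolated.
\begin{enumerate}
\item[\rm(1)] $\M$ is complex cobordant to $\C P^n$ if and only if $\varphi_{n+1}(\M)=0$.
\item[\rm(2)] If $\varphi_{n+1}(\M)=0$ and the index is $n+1$, then $\M$ is homotopy equivalent to $\C P^n$.
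\end{enumerate}
\end{thm}

The key ingredient is a statement in which no group acts.

\begin{thm}\label{key}
Let $\M$ be a compact, connected almost complex manifold of dimension $2n$, with Todd genus one and with no rational cohomology in odd degrees. Put $\eta:=c_1/(n+1)\in H^2(\M;\Q)$. If $\varphi_{n+1}(\M)=0$, then
\[
H^*(\M;\Q)=\Q[\eta]/(\eta^{n+1}),\qquad \int_\M\eta^n=1,\qquad c(\M)=(1+\eta)^{n+1}.
\]
\end{thm}

The idea is as follows. Let $H_m(k)$ be the Riemann--Roch number of $\wedge^mT^*\M$ twisted by $e^{-k\eta}$. The vanishing of the genus gives
\[
H_m(k)=0\qquad\text{whenever } k\geq 1 \text{ and } k(m+1)\leq n .
\]
The case $m=0$ gives $\int_\M\eta^n$, and the case $k=1$ gives the Euler characteristic. Together they give the cohomology ring. The case $m=0$ then fixes the even part of the Chern character, and the case $m=1$ fixes the odd part.

Several of these ideas come from earlier work. The expansions of $\varphi_N$ at the cusps are due to Hirzebruch \cite{Hi,HBJ}. The polynomials $H_m$, and the use of the case $k=1$ to find the Euler characteristic, come from \cite[Section 3.2]{BCSS}. Recovering the $\hat A$-class of a cohomology projective space from the zeros of $H_0$ goes back to Hattori \cite{Ha78}. The passage from $\int_\M\eta^n=1$ to the integral cohomology ring appears in \cite[Proposition 4.13]{Li}. What we add is the use of the case $m=1$, which yields all Chern classes in every dimension without computing any weights, and the observation that the whole argument is then non-equivariant and works over $\Q$.

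None of the results just mentioned is assumed below. Besides basic algebraic topology, we use only the Morse theory of the moment map, the fixed point formula for the Todd genus, and the theorem of Milnor and Novikov that two compact almost complex manifolds are complex cobordant exactly when their Chern numbers agree (see \cite{St}).

\subsection{Outline of the paper}
Section \ref{background} fixes notation and recalls two classical facts, one on Hamiltonian actions and one on $\C P^n$. In Subsection \ref{zeros} we locate zeros of the polynomials $H_m$. Theorem \ref{key} is proved in Subsection \ref{chern}, and Theorem \ref{main} in Subsection \ref{homotopy}.

\section{Background}\label{background}

\subsection{Hamiltonian \texorpdfstring{$S^1$}{S1}-actions}
We equip a symplectic $S^1$-manifold with an invariant compatible almost complex structure. The following standard lemma is the only place where the action is used.

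\begin{lemma}\label{hamiltonian}
A manifold $\M$ as in Theorem \ref{main} is simply connected, its integral cohomology is free and concentrated in even degrees, and its Todd genus is one.
\end{lemma}

\begin{proof}
Let $w_1(P),\dots,w_n(P)\neq0$ be the weights at a fixed point $P$. With a suitable sign, the moment map is a Morse function whose critical points are the fixed points, and the Morse index of $P$ is twice its number of negative weights \cite{K}. So $\M$ has the homotopy type of a finite CW complex with even cells only. This gives the first two claims, and shows that exactly $b_0(\M)=1$ fixed point has only positive weights.

By the fixed point formula \cite{AS2,AS3}, the sum $\sum_P\prod_j(1-t^{-w_j(P)})^{-1}$ is a Laurent polynomial in $t$ whose value at $t=1$ is the Todd genus. It is bounded as $t\to0$ and tends to $1$ as $t\to\infty$, so it is identically $1$.
\end{proof}

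\subsection{The Hilbert polynomials}
Let $\M$ be a compact almost complex manifold of dimension $2n$ with Chern roots $x_1,\dots,x_n$. From now on
\[
N:=n+1,\qquad \eta:=\frac{c_1}{N}\in H^2(\M;\Q),\qquad \Td:=\prod_{j=1}^n\frac{x_j}{1-e^{-x_j}} .
\]
For $0\le m\le n$ we set
\[
H_m(k):=\int_\M e^{-k\eta}\,\ch(\wedge^mT^*\M)\,\Td .
\]
This is a polynomial in $k$ of degree at most $n$, and $H_0(0)$ is the Todd genus. Since $\sum_m(-y)^m\ch(\wedge^mT^*\M)=\prod_j(1-ye^{-x_j})$, we have
\begin{equation}\label{generating}
\sum_{m=0}^n(-y)^mH_m(k)=\int_\M e^{-k\eta}\prod_{j=1}^n\frac{x_j(1-ye^{-x_j})}{1-e^{-x_j}} .
\end{equation}

\subsection{The elliptic genus of level \texorpdfstring{$N$}{N}}
For $\tau$ in the upper half-plane put $p:=e^{2\pi i\tau/N}$ and $q:=p^N$, and let $\zeta:=e^{2\pi i/N}$. The theta function
\[
\Theta(u):=(1-u)\prod_{r\geq1}(1-q^ru)(1-q^ru^{-1})
\]
has simple zeros at the integral powers of $q$ and no other zeros. Shifting $r$ shows that $\Theta(u/q)=-(u/q)\Theta(u)$. Hence, for integers $0\le k\le n$, the function
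\[
f_k(\tau;x):=e^{-kx/N}\,\frac{\Theta(\zeta p^ke^{-x})}{\Theta(e^{-x})}
\]
has simple poles at the points of $2\pi i(\Z+\Z\tau)$ and no other poles, and it satisfies
\begin{equation}\label{periods}
f_k(\tau;x+2\pi i)=\zeta^{-k}f_k(\tau;x),\qquad f_k(\tau;x+2\pi i\tau)=\zeta f_k(\tau;x).
\end{equation}
Let $\rho(\tau)\neq0$ be the residue of $f_0$ at $x=0$. By definition \cite{Hi,BCSS}, $\varphi_N$ is the genus of the normalized power series $xf_0(\tau;x)/\rho(\tau)$. In other words,
\[
\varphi_N(\M)=\rho(\tau)^{-n}I_0(\tau),\qquad\text{where}\quad I_k(\tau):=\int_\M\prod_{j=1}^nx_jf_k(\tau;x_j).
\]

\begin{exm}[Hirzebruch]\label{projective}
The tangent bundle of $\C P^n$ is stably $\mathcal O(1)^{\oplus N}$. So $\varphi_N(\C P^n)$ is the coefficient of $x^{N-1}$ in $(xf_0/\rho)^N$, which is the residue of $(f_0/\rho)^N$ at $0$. By \eqref{periods} this function is elliptic, and $0$ is its only pole modulo the lattice. Thus $\varphi_N(\C P^n)=0$.
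\end{exm}

\section{From number theory to geometry}

\subsection{From the elliptic genus to the Hilbert polynomials}\label{zeros}

\begin{prop}\label{vanishing}
If $\varphi_N(\M)=0$, then $H_m(k)=0$ for all integers $k\geq1$ and $m\geq0$ with $k(m+1)\leq n$.
\end{prop}

\begin{proof}
Put $\mu:=1+k\tau$ and $\tau':=\tau/\mu$, which again lies in the upper half-plane. The functions $f_k(\tau;\mu x)$ and $f_0(\tau';x)$ both have their poles, all simple, on $2\pi i(\Z+\Z\tau')$. By \eqref{periods}, both have period $2\pi i$, and both are multiplied by $\zeta$ under $x\mapsto x+2\pi i\tau'$. So for a suitable $C=C(\tau)$ the difference $f_k(\tau;\mu x)-Cf_0(\tau';x)$ is entire and bounded. It is therefore constant, and it is zero because $\zeta\ne1$. Replacing each $x_j$ by $\mu x_j$ multiplies an integral over $\M$ by $\mu^n$, so
\[
I_k(\tau)=C^nI_0(\tau')=0\qquad\text{for all }\tau .
\]

On the other hand, the product formula for $\Theta$ gives
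\[
xf_k(\tau;x)=e^{-kx/N}\,\frac{x(1-\zeta p^ke^{-x})}{1-e^{-x}}
\prod_{r\geq1}\frac{(1-\zeta p^{Nr+k}e^{-x})(1-\zeta^{-1}p^{Nr-k}e^{x})}{(1-p^{Nr}e^{-x})(1-p^{Nr}e^{x})}.
\]
The infinite product is holomorphic near $(p,x)=(0,0)$ and is congruent to $1$ modulo $p^{N-k}$. Hence \eqref{generating} with $y=\zeta p^k$ yields
\[
0=I_k(\tau)=\sum_{m=0}^n(-\zeta)^mH_m(k)\,p^{km}+O\big(p^{N-k}\big)\qquad(p\to0).
\]
It follows that $H_m(k)=0$ whenever $km<N-k$.
\end{proof}

\subsection{From the Hilbert polynomials to the Chern classes}\label{chern}

\begin{proof}[Proof of Theorem \ref{key}]
\emph{Step 1: the cohomology ring.}
Proposition \ref{vanishing} with $m=0$ shows that $H_0$ vanishes at $1,\dots,n$. Since $H_0(0)=1$, we get
\begin{equation}\label{H0}
H_0(k)=\prod_{j=1}^n\Big(1-\frac kj\Big).
\end{equation}
Comparing the coefficients of $k^n$ gives $\int_\M\eta^n=1$.

For $y=1$ the right-hand side of \eqref{generating} is $\int_\M c_n$, the Euler characteristic $\chi(\M)$. For $k=1$, Proposition \ref{vanishing} leaves only the term $m=n$ on the left. As $\ch(\wedge^nT^*\M)=e^{-N\eta}$, we obtain
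\[
\chi(\M)=(-1)^nH_n(1)=(-1)^nH_0(n+2)=n+1 .
\]
There is no odd cohomology, so $H^*(\M;\Q)$ has dimension $n+1$. The nonzero classes $1,\eta,\dots,\eta^n$ therefore form a basis.

We now identify $H^*(\M;\Q)$ with $H^*(\C P^n;\Q)$ by sending $\eta$ to the hyperplane class. This respects integration and $c_1$. We mark the data of $\C P^n$ with a prime. By Example \ref{projective}, Proposition \ref{vanishing} and \eqref{H0} hold for $\C P^n$ too. We will use the following evident fact twice.
\begin{itemize}
\item[$(*)$] If a class $\alpha\neq0$ has lowest term $a\eta^d$, then $k\mapsto\int_\M e^{-k\eta}\alpha$ is a nonzero polynomial of degree $n-d$.
\end{itemize}

\emph{Step 2: the even part of the Chern character.}
Since $H_0=H_0'$, applying $(*)$ to $\Td-\Td'$ gives $\Td=\Td'$. Let $\ch_j$ be the component of $\ch(T\M)$ in $H^{2j}(\M;\Q)$. The Taylor series of $\log\big(x/(1-e^{-x})\big)$ gives
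\begin{equation}\label{log}
\log\Td=\frac{N\eta}{2}-\sum_{j\geq1}\frac{B_{2j}}{2j}\,\ch_{2j}.
\end{equation}
The Bernoulli numbers $B_{2j}$ are nonzero, so $\ch_{2j}=\ch_{2j}'$ for all $j\geq1$. The ranks and the first Chern classes agree as well. Thus
\[
\delta:=\ch(T^*\M)-\ch(T^*\C P^n)
\]
is a linear combination of $\eta^3,\eta^5,\eta^7,\dots$.

\emph{Step 3: the odd part of the Chern character.}
Consider the polynomial
\[
R(k):=H_1(k)-H_1'(k)=\int_\M e^{(N/2-k)\eta}\,\delta\,\hat A,\qquad\text{where}\quad \hat A:=e^{-N\eta/2}\Td .
\]
By \eqref{log}, $\hat A$ is even in $\eta$, so $\delta\hat A$ is odd. Hence $R(N-k)=(-1)^{n-1}R(k)$. Proposition \ref{vanishing} with $m=1$ shows that $R$ vanishes at the integers $1\leq k\leq n/2$, and so also at their mirror images $N-k$. These are $2\lfloor n/2\rfloor\geq n-1$ distinct zeros. If $\delta\ne0$, then $(*)$ applied to $\delta\Td$ would make $R$ a nonzero polynomial of degree at most $n-3$, which is impossible. So $\delta=0$.

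The Chern character determines the rational Chern classes, and therefore $c(\M)=c(\C P^n)=(1+\eta)^{n+1}$.
\end{proof}

\subsection{From the Chern classes to projective space}\label{homotopy}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $\M$ is complex cobordant to $\C P^n$, then the two have the same Chern numbers, and $\varphi_{n+1}(\M)=0$ by Example \ref{projective}. Conversely, let $\varphi_{n+1}(\M)=0$. By Lemma \ref{hamiltonian} we may apply Theorem \ref{key}, which shows that $\M$ has the Chern numbers of $\C P^n$. By the theorem of Milnor and Novikov, the two are complex cobordant.

(2) By Lemma \ref{hamiltonian} and Theorem \ref{key}, the odd integral cohomology vanishes and $H^{2j}(\M;\Z)\cong\Z$ for $0\le j\le n$. Since the index is $n+1$, the class $\eta$ is integral. The equation $\int_\M\eta^j\eta^{n-j}=1$ then shows that $\eta^j$ generates $H^{2j}(\M;\Z)$. By cellular approximation, the map $\M\to\C P^\infty$ classifying $\eta$ deforms into the $2n$-skeleton $\C P^n$. The resulting map $\M\to\C P^n$ is an isomorphism on integral cohomology, and hence on homology. Both spaces are simply connected, so it is a homotopy equivalence by Whitehead's theorem.
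\end{proof}

\begin{thebibliography}{99}

\bibitem{AS2} M.~F.~Atiyah and G.~B.~Segal, \emph{The index of elliptic operators: II}, Ann. of Math. \textbf{87} (1968), 531--545.

\bibitem{AS3} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic operators: III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{BCSS} K.~Bringmann, A.~Caviedes Castro, S.~Sabatini and M.~Schwagenscheidt, \emph{Rigidity of elliptic genera: from number theory to geometry and back}, arXiv:2001.11072.

\bibitem{C} I.~Charton, \emph{Hamiltonian $S^1$-spaces with large equivariant pseudo-index}, arXiv:1903.03668.

\bibitem{Ha78} A.~Hattori, \emph{$\mathrm{Spin}^c$-structures and $S^1$-actions}, Invent. Math. \textbf{48} (1978), 7--31.

\bibitem{Ha85} A.~Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 433--486.

\bibitem{Hi} F.~Hirzebruch, \emph{Elliptic genera of level $N$ for complex manifolds}, in: Differential Geometrical Methods in Theoretical Physics (Como, 1987), Kluwer, 1988, 37--63.

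\bibitem{HBJ} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and Modular Forms}, Aspects of Mathematics E20, Vieweg, 1992.

\bibitem{Ho} D.~Holmes, \emph{Hamiltonian GKM spaces via Gromov--Witten theory}, arXiv:2611.14020.

\bibitem{K} F.~Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{Li} H.~Li, \emph{Implications of the first Chern class for certain Hamiltonian $S^1$-manifolds}, arXiv:2612.19779.

\bibitem{S} S.~Sabatini, \emph{On the Chern numbers and the Hilbert polynomial of an almost complex manifold with a circle action}, Commun. Contemp. Math. \textbf{19} (2017), no.~4; arXiv:1411.6458.

\bibitem{St} R.~E.~Stong, \emph{Notes on Cobordism Theory}, Princeton University Press, 1968.

\bibitem{T} S.~Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3963--3996.

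\end{thebibliography}

\end{document}
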